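# Covolume operators preserve volume polynomials: a short proof by convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grund, Huh, Michałek, Süss and Wang proved that the realizable covolume polynomials are exactly the constant-coefficient differential operators that preserve realizable volume polynomials. We give a short proof, valid in every characteristic. Such an operator is a convolution followed by partial derivatives. Convolution is realized by a $(\mathbb P^1)^n$-bundle, and a partial derivative by a generic divisor. No transversality, Bertini or connectedness theorem is invoked.

## 1. Introduction

A *variety* over a field $K$ is an integral projective $K$-scheme. Write $x^{[\alpha]}=x^\alpha/\alpha!$ and $\mathbf 1=(1,\dots,1)$. For a projective $K$-scheme $X$ of dimension $d$ with line bundles $L_1,\dots,L_n$, put
$$
f_X=\frac1{d!}\int_X\Big(\sum_i x_i\,c_1(L_i)\Big)^d=\sum_{|\alpha|=d}(L^\alpha\cdot X)\,x^{[\alpha]},\qquad f_\varnothing=0 .
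$$
A *realizable volume polynomial* over $K$ is a polynomial $\lambda f_X$, where $\lambda\in\mathbb Q_{\ge0}$, $X$ is a variety over $K$, and the $L_i$ are semiample. Let $\mathcal V_K$ be the set of these, in any number of variables. An unused variable corresponds to a trivial bundle. For example, $\prod_i\mathbb P^{\mu_i}$ shows that $x^{[\mu]}\in\mathcal V_K$.

Let $\partial_i=\partial/\partial x_i$. A polynomial $g\in\mathbb Q[\partial]$ is a *realizable covolume polynomial* over $K$ if $g(\partial)x^{[\mu]}\in\mathcal V_K$ for some $\mu$ such that all exponent vectors of $g$ are $\le\mu$.

**Theorem** ([GHMSW, Theorem 1.3]). *Let $k$ be an algebraically closed field. For $g\in\mathbb Q[\partial]$ the following are equivalent.*

1. *$g$ is a realizable covolume polynomial over $k$.*
2. *$g(\partial)f\in\mathcal V_k$ for every $f\in\mathcal V_k$.*

### Previous work

Ross, Süss and Wannerer [RSW] proved the analogue for Lorentzian polynomials. Aluffi [Al] introduced covolume polynomials, which are the limits of realizable ones. He showed that they are closed under products, using Debarre's connectedness theorem.

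The only proof of the Theorem that I know is the original one. The survey [Hu] and later applications such as [NW] refer to it. That proof represents $f$ and $g$ by subvarieties of a common product of projective spaces and intersects general translates, using Kleiman's transversality theorem. The intersection can be reducible. Its components are shown to be algebraically equivalent by applying [HHMWW, Lemma 2.6] to an incidence variety over a compactification of the group. That lemma in turn rests on normalization, Stein factorization, irreducibility of general fibres, and constructibility of relative Hilbert–Samuel multiplicities.

### What is new

The contribution is the proof. Define a bilinear product on $\mathbb Q[x_1,\dots,x_n]$ by
$$
x^{[\alpha]}*x^{[\beta]}=x^{[\alpha+\beta+\mathbf 1]} .
$$
This is the usual convolution $(f*h)(x)=\int_{0\le u\le x}f(u)h(x-u)\,du$. If all exponent vectors of $g$ are $\le\mu$, then
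$$
\boxed{\;g(\partial)f=\partial^{\mu+\mathbf 1}\big(f*g(\partial)x^{[\mu]}\big).\;}\tag{1}
$$
Indeed, for $g=\partial^\beta$ and $f=x^{[\alpha]}$ the right side is $\partial^{\mu+\mathbf 1}x^{[\alpha+\mu-\beta+\mathbf 1]}$. This is $x^{[\alpha-\beta]}$ if $\alpha\ge\beta$, and $0$ otherwise.

So it suffices to show that $\mathcal V_k$ is closed under $*$ and under each $\partial_i$. In [GHMSW] closure properties of this kind are consequences of the Theorem. We prove them directly.

The varieties representing $f$ and $g$ are never embedded in a common space or intersected. Reducibility arises only for a single divisor, where the projection formula disposes of it. Group actions, Kleiman's theorem, algebraic equivalence and the lemma of [HHMWW] all drop out. We do not recover the finer statement about algebraic equivalence in [GHMSW, Lemma 2.1], which the Theorem does not need.

The geometric constructions are classical. Lemma 1 is a multigraded ruled join [Fu, Example 8.4.5], and (1) is a numerical form of reduction to the diagonal. Generic hyperplane sections over $k(t)$ are used for multidegrees in [CCLMZ]. Lemma 3 is a routine specialization, stated in [GHMSW, Proposition 2.10], which we prove by an argument going back to E. Noether [No].

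## 2. The proof

Replacing all $L_i$ by their $m$-th powers multiplies $f_X$ by $m^d$. We may therefore take the $L_i$ globally generated, and we ignore the scalar $\lambda$. Subschemes, covers and base changes carry the pulled-back bundles.

We use three basic properties of intersection numbers [Fu, §2.5 and Example 18.3.6].

* **(F1)** $f_X$ is the degree-$d$ part of the polynomial $\chi(X,\bigotimes_i L_i^{\otimes x_i})$. Hence it is unchanged by extension of the ground field, and it is locally constant in flat projective families. If $X$ is a scheme over a finite extension $K'$ of $K$, then viewing it over $K$ multiplies $f_X$ by $[K':K]$.
* **(F2)** $f_X$ depends only on the $d$-dimensional part of the fundamental cycle of $X$. If $W\to X$ is a finite surjective morphism of varieties, then $f_W=\deg(W/X)\,f_X$.
* **(F3)** If $H$ is the zero scheme of a nonzero section of $L_i$ on a variety $X$, then $f_H=\partial_if_X$.

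Throughout, $k$ is algebraically closed.

**Lemma 1 (convolution).** *If $f,h\in\mathcal V_k$, then $f*h\in\mathcal V_k$.*

*Proof.* Let $f=f_Y$ with bundles $L_i$, and $h=f_Z$ with bundles $M_i$. Pull these back to the variety $S=Y\times Z$, and form the $(\mathbb P^1)^n$-bundle of rank-one quotients
$$
J=\mathbb P(L_1\oplus M_1)\times_S\cdots\times_S\mathbb P(L_n\oplus M_n).
$$
This is a variety. Its tautological bundles $\mathcal O_i(1)$ are quotients of $L_i\oplus M_i$, so they are globally generated. We show that they give $f_J=f*h$.

Let $\xi_i,a_i,b_i$ be the first Chern classes of $\mathcal O_i(1),L_i,M_i$. The maps $L_i\to\mathcal O_i(1)$ and $M_i\to\mathcal O_i(1)$ vanish on disjoint divisors, so $(\xi_i-a_i)(\xi_i-b_i)=0$. Division by this quadratic gives, for every $m\ge0$,
$$
\xi_i^m=\xi_i\sum_{p+q+1=m}a_i^pb_i^q+(\text{a form of degree $m$ in }a_i,b_i).
$$
Multiply these identities with $m=\gamma_i$, where $|\gamma|=\dim J=\dim S+n$. A term that lacks some $\xi_i$ has degree greater than $\dim S$ in classes from $S$, so it vanishes. Since $\xi_1\cdots\xi_n$ has degree one on the fibres of $J\to S$,
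$$
(\xi^\gamma\cdot J)=\sum_{\alpha+\beta+\mathbf 1=\gamma}(a^\alpha b^\beta\cdot S)
=\sum_{\substack{\alpha+\beta+\mathbf 1=\gamma\\ |\alpha|=\dim Y}}(L^\alpha\cdot Y)(M^\beta\cdot Z).
$$
This is the coefficient of $x^{[\gamma]}$ in $f*h$. ∎

**Lemma 2 (derivative).** *If $f\in\mathcal V_k$, then $\partial_if\in\mathcal V_\Omega$, where $\Omega$ is the algebraic closure of a rational function field $K=k(t_1,\dots,t_r)$.*

*Proof.* Let $f=f_Y$, and let the sections $s_1,\dots,s_r$ generate $L_i$. Let $H\subset Y_K$ be the zero scheme of $\sum_j t_js_j$. By (F1) and (F3), $f_H=\partial_if$. We may assume that $H$ is nonempty.

In $Y\times\mathbb A^r$, the same equation defines the total space of the vector bundle $\ker(\mathcal O_Y^{\,r}\twoheadrightarrow L_i)$, which is integral. The scheme $H$ is its generic fibre over $\mathbb A^r$. A nonzero localization of a domain is a domain, so $H$ is integral.

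The base change $H_\Omega$ may be reducible. Choose a component of maximal dimension, with its reduced structure. Its equations have coefficients in a finite extension $K'$ of $K$, so it equals $W_\Omega$ for a subvariety $W\subset H_{K'}$. The map $W\to H$ is finite. It is surjective because $H$ is irreducible and $\dim W=\dim H$. By (F1) and (F2),
$$
[K':K]\;f_{W_\Omega}=\deg(W/H)\;f_H=\deg(W/H)\;\partial_if .
$$
Thus $\partial_if\in\mathcal V_\Omega$. ∎

If $k=\mathbb C$, or more generally if $k$ has infinite transcendence degree over its prime field, then $\Omega\cong k$ as abstract fields. In that case $\mathcal V_\Omega=\mathcal V_k$, and the next lemma can be skipped.

**Lemma 3 (specialization).** *If $\Omega\supset k$ is algebraically closed, then $\mathcal V_\Omega\subset\mathcal V_k$.*

*Proof.* Let $W$ be a $d$-dimensional variety over $\Omega$ with globally generated bundles $L_i$. Using these and one very ample bundle, embed $W$ in a product of projective spaces so that each $L_i$ is the restriction of a hyperplane bundle.

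Every variety over $\Omega$ is birational to a hypersurface [Ha, Proposition I.4.9]. So there are a closed subset $B\subsetneq W$, an irreducible polynomial $F$ of some degree $e\ge1$, and an open immersion
$$
\iota:W\setminus B\hookrightarrow\{F=0\}\subset\mathbb A^{d+1}.
$$
Let $P,Q$ be polynomials of degree $e-1$ with indeterminate coefficients. The equation $F=PQ$ has no solution over $\Omega$. The Nullstellensatz therefore gives an identity $(\dagger)$ expressing $1$ as a polynomial combination of the coefficients of $F-PQ$.

The data $W$, $B$, $F$, $(\dagger)$ and the open immersion $\iota$ are all defined over a finitely generated $k$-subalgebra $A\subset\Omega$ [EGA, 8.8.2 and 8.10.5]. By generic flatness [EGA, 6.9.1], after inverting one nonzero element of $A$ the models of $W$ and $B$ are flat over $A$. Reduce modulo a maximal ideal of $A$, whose residue field is $k$. We obtain $W_0,B_0,F_0$ over $k$ with
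$$
\dim B_0<d=\dim W_0,\qquad f_{W_0}=f_W .
$$

The identity $(\dagger)$ survives, so $F_0$ is not a product of two polynomials of degree less than $e$. Hence $F_0$ has degree $e$ and is irreducible. The nonempty open subscheme $W_0\setminus B_0$ of $\{F_0=0\}$ is therefore integral. So $W_0$ has exactly one $d$-dimensional component $Y$, and it has multiplicity one. By (F2), $f_W=f_Y\in\mathcal V_k$. ∎

**Proof of the Theorem.** Suppose that $g(\partial)x^{[\mu]}\in\mathcal V_k$, where $\mu$ bounds the exponent vectors of $g$. Let $f\in\mathcal V_k$, and take $n$ large enough to include all variables that occur. By Lemma 1, $f*g(\partial)x^{[\mu]}\in\mathcal V_k$. By Lemmas 2 and 3, $\mathcal V_k$ is closed under every $\partial_i$. Identity (1) now gives $g(\partial)f\in\mathcal V_k$.

For the converse, apply the second condition to $f=x^{[\mu]}$. ∎

**Remark (arbitrary fields).** For every field $K$ we have $\mathcal V_K=\mathcal V_{\overline K}$, so the Theorem holds over $K$ too. For the inclusion $\subset$, the last paragraph of the proof of Lemma 2 applies to any variety $H$ over $K$. Conversely, a variety over $\overline K$ with globally generated bundles descends to a finite extension of $K$. We then view it as a variety over $K$ and use (F1).

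## 3. The companion theorems

The other general preservation theorems of [GHMSW] now follow from short identities. Nothing in this section was used above.

Write $\mathcal V=\mathcal V_k$, and let $\mathcal C$ be the set of realizable covolume polynomials over $k$. Let $y$ be a second set of variables, with $\delta_j=\partial/\partial y_j$.

The set $\mathcal V$ is closed under products: use $L_i\boxtimes M_i$ on $Y\times Z$. It is also closed under nonnegative rational linear substitutions: clear denominators and take tensor products of the bundles. In particular, variables may be set to zero. Finally,
$$
\Delta_\mu=\sum_{\beta\le\mu}\partial^\beta\delta^{\mu-\beta}\in\mathcal C,\qquad\text{because}\quad\Delta_\mu\big(x^{[\mu]}y^{[\mu]}\big)=(x+y)^{[\mu]} .
$$

**Products and substitutions** ([GHMSW, Theorems 1.5 and 2.7]). The second condition of the Theorem shows that $\mathcal C$ is closed under products, and that its definition does not depend on $\mu$. If $g\in\mathcal C$ and $A$ is a nonnegative rational matrix, then $g(A\delta)\in\mathcal C$. Indeed, for every $h\in\mathcal V$,
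$$
g(A\delta)\,h(y)=\big[g(\partial)\,h(y+A^{\mathsf T}x)\big]_{x=0}\in\mathcal V .
$$

**The symbol theorem** ([GHMSW, Theorem 1.12]). Let $T$ be a linear map from polynomials in $x$ with exponent vectors $\le\mu$ to polynomials in $y$. Its symbol is $\operatorname{sym}_T=\sum_{\alpha\le\mu}T(x^{[\alpha]})\,x^{[\mu-\alpha]}$. Convolving in all the variables $(x,y)$, one checks on monomials $f$ that
$$
Tf=\big[\partial^{\mu+\mathbf 1}\delta^{\mathbf 1}(f*\operatorname{sym}_T)\big]_{x=0}.
$$
So if $\operatorname{sym}_T$ and $f$ lie in $\mathcal V$, then so does $Tf$.

**The dual characterization** ([GHMSW, Theorem 1.9]). Let $f\cdot g$ denote the action of $\mathbb Q[x]$ on $\mathbb Q[\partial]$ in which $x_i$ differentiates with respect to $\partial_i$. Then $f\in\mathcal V$ if and only if $f\cdot\mathcal C\subset\mathcal C$. Indeed, Leibniz's rule gives
$$
(f\cdot g)(\delta)\,h(y)=\big[g(\partial)\big(f(x)\,h(x+y)\big)\big]_{x=0},
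$$
and the right side lies in $\mathcal V$ whenever $f,h\in\mathcal V$ and $g\in\mathcal C$. Conversely, let $\mu$ bound the exponent vectors of $f$. If $f\cdot\Delta_\mu\in\mathcal C$, then $f(y)=(f\cdot\Delta_\mu)\,y^{[\mu]}\in\mathcal V$.

**Limits** ([GHMSW, Corollary 1.4]). A real polynomial $g$ is a limit of elements of $\mathcal C$ if and only if $g(\partial)$ preserves limits of elements of $\mathcal V$. The forward direction follows by continuity.

For the converse, let $\mu$ bound the exponent vectors of $g$, and write $g(\partial)x^{[\mu]}=\lim h_j$ with $h_j\in\mathcal V$. The polynomial $[\Delta_\mu(h_j(x)y^{[\mu]})]_{x=0}$ lies in $\mathcal V$ and is the truncation of $h_j(y)$ to exponent vectors $\le\mu$. It therefore equals $g_j(\delta)y^{[\mu]}$ for a unique $g_j$ with exponent vectors $\le\mu$. Then $g_j\in\mathcal C$ and $g_j\to g$.
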